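\documentclass{amsproc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Open orbits]{Characterizing the multiple flag varieties with an open orbit for the non-simply laced simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex, simple algebraic group. By the Bruhat decomposition, $G$ has an open orbit on every product of two of its flag varieties. Popov asked for a classification of the longer products that have an open orbit. Outside type $A_n$, the answer was known when all the factors are equal.

We solve Popov's problem for the groups of types $B_n$, $C_n$, $F_4$ and $G_2$, with any number of arbitrary factors. In types $B_n$ and $C_n$ the answer is a short list of conditions on the dimensions of the isotropic subspaces in the flags. By expressing the problem in terms of sums of adjoint orbits in the compact form of $G$, we show that the answer depends only on the Weyl group. We also settle type $D_n$ for flags of subspaces of dimension at most $n-2$.
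\end{abstract}

\section{Introduction}

Let $G$ be a connected, simple algebraic group over $\mathbb{C}$. A multiple flag variety is a product $G/P_1\times\cdots\times G/P_L$, where the $P_i$ are parabolic subgroups and $G$ acts diagonally. If $L\leq 2$ there are finitely many orbits, so one of them is open. For larger $L$, an open orbit exists when a general configuration of flags of the given shapes has no moduli, as happens for three points on a projective line. Popov \cite[Problem~1]{Po2} posed the problem of classifying the multiple flag varieties with an open orbit. He showed that each of them gives infinite families of tensor products whose spaces of invariants are at most one-dimensional.

Popov \cite{Po1} solved the problem when the $P_i$ are equal and maximal, and in \cite{Po2} he bounded the number of factors in general, his bound being $n+1$ in types $B_n$ and $C_n$. Devyatov \cite{De} treated equal, non-maximal parabolic subgroups outside type $A_n$. The stronger property of having finitely many orbits was studied by Littelmann \cite{Li} and Stembridge \cite{St} when one $P_i$ is a Borel subgroup, by Magyar, Weyman and Zelevinsky \cite{MWZ1}, \cite{MWZ2} in types $A_n$ and $C_n$, by Matsuki \cite{Ma1}, \cite{Ma2} for the orthogonal groups, and in \cite{BDEK} for $F_4$.

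In type $A_n$ a tuple of flags is a representation of a star-shaped quiver. The existence of an open orbit can then be read from Kac's canonical decomposition \cite{Ka}, which is computed by the algorithm of \cite{DW}. See \cite{Po2} for this connection, and \cite{CHZ}, \cite{CG} for explicit families.

Here we give the complete classification for every simple group that is not simply laced. In types $B_n$ and $C_n$ the flags consist of isotropic subspaces. The largest subspace can be discarded whenever its dimension is at least the sum of the top dimensions of the other flags. We repeat this as long as possible. There is an open orbit if and only if either nothing is left, or three flags are left and their dimensions satisfy four explicit conditions (Section 3). One consequence is that the greatest possible number of factors is $4+\lfloor\log_2(n/3)\rfloor$. In type $F_4$ there are six maximal examples with more than two factors.

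For the symplectic groups the proof is by linear algebra. Necessity comes from explicit invariants, and sufficiency from eliminating the subspaces one at a time. For the other groups we use tuples of elements of adjoint orbits, in the compact form of $G$, whose sum is zero. Kapovich, Leeb and Millson \cite{KLM} showed that the existence of such a tuple depends only on the Weyl group (see also \cite{BK2}). We prove that the same is true of its uniqueness up to conjugacy. This transfers the classification from $C_n$ to $B_n$, and the same criterion reduces $F_4$ to a short calculation.

Section 2 contains background material. The main theorem is stated in Section 3, where we also prove the criterion involving adjoint orbits. Sections 4 and 5 establish necessity and sufficiency for the symplectic groups, and Section 6 finishes the proof. In Section 7 we apply the theorem to tensor products, to Levi subgroups and to type $D_n$.

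\section{Notation and Background}

\subsection{Notation}

We take $G$ to be simply connected and of rank $n$, with root system $\Phi$, Weyl group $W$ and Borel subgroup $B$. The simple roots $\alpha_j$ and fundamental weights $\varpi_j$ are numbered as in \cite{Bo}. For $I\subseteq\{1,\dots,n\}$, let $P_I\supseteq B$ be the parabolic subgroup whose Levi subgroup has the simple roots $\alpha_j$, $j\notin I$.

\begin{definition}
A tuple $\mathbf{I}=(I_1,\dots,I_L)$ of non-empty subsets of $\{1,\dots,n\}$ is \textbf{dense} if $G$ has an open orbit on $X_{\mathbf I}=G/P_{I_1}\times\cdots\times G/P_{I_L}$.
\end{definition}

By Rosenlicht's theorem \cite[2.3]{PV}, an algebraic group has an open orbit on an irreducible variety if and only if every invariant rational function is constant. Thus a dense tuple stays dense if some $I_i$ is made smaller or is omitted. Every tuple with $L\leq2$, including the empty tuple, is dense.

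\subsection{Sums of adjoint orbits}

Let $K$ be a maximal compact subgroup of $G$, with Lie algebra $\mathfrak k$ and Cartan subalgebra $\mathfrak t$. An invariant inner product lets us regard roots and weights as elements of $\mathfrak t$. For $\mu\in\mathfrak t$ we write $O_\mu$ for its adjoint $K$-orbit and $\Phi_\mu$ for the set of roots orthogonal to $\mu$. Then $\dim_{\mathbb R}O_\mu=|\Phi\setminus\Phi_\mu|$.

A tuple $\lambda=(\lambda_1,\dots,\lambda_L)$ is \textit{supported on} $\mathbf I$ if each $\lambda_i$ is a non-negative rational combination of the $\varpi_j$, $j\in I_i$. Put
\begin{equation*}
\mathcal M(\lambda)=\{(Y_1,\dots,Y_L)\in O_{\lambda_1}\times\cdots\times O_{\lambda_L}:Y_1+\cdots+Y_L=0\}/K.
\end{equation*}
We call $\lambda$ \textit{stable} if one of these zero-sum tuples has trivial common centralizer in $\mathfrak k$. This definition, and the following facts, apply to any compact semisimple Lie algebra.

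After scaling we can assume the $\lambda_i$ are dominant weights. The product of the $O_{\lambda_i}$ is then a multiple flag variety $X_\lambda$ with an ample line bundle, and addition is the moment map. By the Kempf--Ness theorem \cite{Ki}, $\mathcal M(\lambda)$ is homeomorphic to the quotient $X_\lambda/\!/G$. That quotient is empty or an irreducible variety, so $\mathcal M(\lambda)$ is uncountable as soon as it has two points. Moreover, $\lambda$ is stable if and only if $X_\lambda$ has a stable point (one that is semistable, with closed orbit in the semistable locus and finite stabilizer).

The stable points form an open set. Applying the Hilbert--Mumford criterion to a general point, as in \cite{BS}, \cite{BK1} and \cite{KLM}, shows that $\lambda$ is stable if and only if
\begin{equation}\label{HM}
\sum_{i=1}^L\langle\lambda_i,w_i\tau\rangle<0
\end{equation}
for all non-zero dominant $\tau$ and all $w_1,\dots,w_L\in W$ for which general translates of the cells $Bw_iB/B$ have a common point. By Kleiman's theorem \cite{Kl}, the translates meet exactly when the product of the corresponding Schubert classes in $H^*(G/B,\mathbb R)$ is non-zero.

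A \textit{Levi subsystem} is a subset $\Psi\subseteq\Phi$ with $\Psi=\Phi\cap\operatorname{span}\Psi$. It is the root system of a connected, semisimple subgroup $K_\Psi\subseteq K$, whose Lie algebra $\mathfrak k_\Psi$ has dimension $|\Psi|+\operatorname{rank}\Psi$.

\subsection{Isotropic flags}

In types $B_n$ and $C_n$, the variety $G/P_I$ consists of the flags of isotropic subspaces of the natural module $V$ whose dimensions are the elements of $I$. In type $C_n$ we denote the symplectic form by $\omega$. Witt's theorem says that any isometry between subspaces of $V$ extends to an element of $Sp(V)$. We will use it together with the following elementary fact.

\begin{lemma}\label{extend}
Let $\phi,\phi':E\to Y$ be surjective linear maps that agree on a subspace $E'$. Then $\phi'=\phi g$ for some $g\in GL(E)$ that is the identity on $E'$.
\end{lemma}

\begin{proof}
Fix a basis of $E'$ and a basis of a complement of $\phi(E')$ in $Y$. Lift the latter to $E$, and complete to a basis of $E$ using vectors in the kernel. Do this for both maps and let $g$ match the two bases.
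\end{proof}

\section{Statement of the Main Result}

\subsection{Cores and Admissible Triples}

\begin{definition}
Put $d_i=\max I_i$. The \textbf{excess} of $\mathbf I$ is
\begin{equation*}
r=d_1+\cdots+d_L-2\max_i d_i.
\end{equation*}
If $r\leq0$, delete the largest $d_i$ from its set $I_i$, and omit that set if it becomes empty. Repeat until the tuple is empty or has positive excess. The result is the \textbf{core} of $\mathbf I$.
\end{definition}

A choice arises only when two sets remain, and then the core is empty whichever choice is made. A non-empty core has at least three sets.

\begin{notation}
Let $(I_1,I_2,I_3)$ have positive excess, and order it so that its maxima are $a\leq b\leq c$. Put
\begin{equation*}
r=a+b-c,\qquad p=c-b,\qquad q=c-a,
\end{equation*}
so that $a=r+p$, $b=r+q$ and $0\leq p\leq q$. Let $I_i'$ be $I_i$ with its maximum removed. A \textbf{mark} is a triple $(i,u,t)$ with
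\begin{equation*}
u\in I_i'\quad\text{and}\quad t<u<t+r,
\end{equation*}
where $t\in\{0,p\}$ if $i=1$, and $t\in\{0,p,q\}$ if $i=2,3$.
\end{notation}

\begin{definition}
The triple $(I_1,I_2,I_3)$ is \textbf{admissible} if the following hold.

\begin{itemize}
\item[(A1)] Either $r=1$ or $c=n$.

\item[(A2)] If $b<c$, then $z\leq b-a$ for every $z\in I_3'$.

\item[(A3)] All marks have the same $i$. In addition, they all have the same $u$ or they all have the same $t$.

\item[(A4)] Let $x\in I_1\cup\{0\}$, $y\in I_2'\cup\{0\}$ and $z\in I_3'\cup\{0\}$. If at least two of the statements $x\in I_1'$, $y\in I_2'$, $z\in I_3'$ are true, then
\begin{equation*}
|y-z|\geq\min(a,x+r)\quad\text{or}\quad x\geq y+z+r.
\end{equation*}
\end{itemize}
\end{definition}

When $r=1$ there are no marks, so only (A2) and (A4) need checking.

\subsection{Main Result}

In type $F_4$ we abbreviate $(\{1\},\{4\},\{2,3\})$ to $(1,4,23)$, and so on.

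\begin{theorem}\label{main}
Let $G$ be a simple group that is not simply laced.

\textrm{(i)} If $G$ is of type $B_n$ or $C_n$, then $\mathbf I$ is dense if and only if its core is empty or is an admissible triple.

\textrm{(ii)} If $G$ is of type $F_4$, then $\mathbf I$ is dense if and only if $L\leq2$, or $L=3$ and, after reordering, $\mathbf I$ is contained termwise in one of
\begin{equation*}
(1,1,34),\quad(4,4,12),\quad(1,4,12),\quad(1,4,14),\quad(1,4,23),\quad(1,4,34).
\end{equation*}

\textrm{(iii)} If $G$ is of type $G_2$, then $\mathbf I$ is dense if and only if $L\leq2$.
\end{theorem}

\begin{remark}
(i) Part (iii) is a dimension count that appears in \cite[Thm.~2]{Po2}. It is included for completeness.

(ii) Dimensions do not decide the question in general. In type $C_4$, the triples $(\{1,2\},\{2,3\},\{4\})$ and $(\{1,2\},\{1,3\},\{4\})$ both give varieties of dimension $36=\dim G$. The first is admissible, while the second fails (A4).
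\end{remark}

Type $C_n$ will be handled directly. For the other types we use the next criterion.

\begin{proposition}\label{key}
For any simple group $G$, the following are equivalent.

\textrm{(i)} The tuple $\mathbf I$ is not dense.

\textrm{(ii)} For some $\lambda$ supported on $\mathbf I$, the set $\mathcal M(\lambda)$ has more than one point.

\textrm{(iii)} For some $\lambda$ supported on $\mathbf I$, there are $\mu_i\in W\lambda_i$ and a Levi subsystem $\Psi$ such that $\sum_i\mu_i\in\operatorname{span}\Psi$, the projections of the $\mu_i$ to $\operatorname{span}\Psi$ form a stable tuple for $\mathfrak k_\Psi$, and
\begin{equation}\label{count}
\frac12\sum_{i=1}^L|\Psi\setminus\Phi_{\mu_i}|>\dim\mathfrak k_\Psi .
\end{equation}
\end{proposition}

\begin{proof}
(i)~$\Leftrightarrow$~(ii) (cf.\ \cite[Thm.~1]{Po2}). Let $f$ be a non-constant, invariant rational function on $X_{\mathbf I}$. Its polar divisor is the zero divisor of a section $s$ of a line bundle. By the Borel--Weil theorem, the bundle and its sections come from $X_\lambda$ for some $\lambda$ supported on $\mathbf I$. The divisor is $G$-stable and $G$ has no non-trivial characters, so $s$ is invariant. Thus $s$ and $fs$ are independent invariant sections, and $X_\lambda/\!/G$ has positive dimension. Conversely, a non-constant rational function on $X_\lambda/\!/G$ pulls back to one on $X_{\mathbf I}$.

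(ii)~$\Leftrightarrow$~(iii). Fix $\lambda$. For a Levi subsystem $\Psi$ and $\mu_i\in W\lambda_i$, let $\mathcal S(\Psi,\mu)$ be the set of zero-sum tuples $Y$, with $Y_i\in Ad(K_\Psi)\mu_i$, whose common centralizer in $\mathfrak k_\Psi$ is trivial. This set is non-empty exactly when the first two conditions in (iii) hold.

Take any zero-sum tuple in $\prod O_{\lambda_i}$ and a Cartan subalgebra $\mathfrak s$ of its common centralizer. After conjugation, $\mathfrak s\subseteq\mathfrak t$. Let $\Psi$ be the set of roots orthogonal to $\mathfrak s$. The centralizer of $\mathfrak s$ is $\mathfrak t+\mathfrak k_\Psi$ and contains the tuple, so the maximality of $\mathfrak s$ shows that the tuple lies in some $\mathcal S(\Psi,\mu)$. Hence $\mathcal M(\lambda)$ is covered by the images of these finitely many sets.

We now use the tangent space criterion for sums of orbits (\cite{Ra}, \cite[proof of Prop.~1]{GH}). At a point $Y$ of $\prod Ad(K_\Psi)\mu_i$, the differential of the addition map has image $\sum_i[\mathfrak k_\Psi,Y_i]$. The orthogonal complement of this image in $\mathfrak k_\Psi$ is the common centralizer of the $Y_i$. Therefore a non-empty $\mathcal S(\Psi,\mu)$ is a manifold of dimension
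\begin{equation*}
\sum_{i=1}^L|\Psi\setminus\Phi_{\mu_i}|-\dim\mathfrak k_\Psi ,
\end{equation*}
in which every $K_\Psi$-orbit has dimension $\dim\mathfrak k_\Psi$. If (\ref{count}) fails for all the non-empty sets, then these orbits are open. In that case $\mathcal M(\lambda)$ is countable and so has at most one point.

If (\ref{count}) holds for a non-empty $\mathcal S(\Psi,\mu)$, then that set contains infinitely many $K_\Psi$-orbits. The subspace $\mathfrak s=\Psi^\perp\subseteq\mathfrak t$ is a Cartan subalgebra of the centralizer of each of its points. Since Cartan subalgebras are conjugate, two points that are conjugate under $K$ are conjugate under the normalizer of $\mathfrak s$. The group $K_\Psi\exp\mathfrak s$ has finite index in this normalizer, so $\mathcal M(\lambda)$ is infinite.
\end{proof}

\begin{corollary}\label{dual}
A tuple is dense in type $B_n$ if and only if it is dense in type $C_n$. In type $F_4$, density is preserved by the relabelling $j\mapsto5-j$.
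\end{corollary}

\begin{proof}
In each case there is a linear similarity that induces the stated labelling and sends the positive roots to positive rational multiples of the positive roots. It identifies the Weyl groups, the Levi subsystems and the sets $\Phi_\mu$. It remains to see that it preserves stability in each $\mathfrak k_\Psi$.

By \cite{BGG}, $H^*(G/B,\mathbb R)$ is the algebra of coinvariants of $W$. The Schubert classes are obtained from $|W|^{-1}\prod_{\alpha>0}\alpha$ by applying the operators $f\mapsto(f-s_\alpha f)/\alpha$, with $\alpha$ simple. Rescaling the roots multiplies each class by a non-zero constant, so it does not affect which products vanish. Thus the inequalities (\ref{HM}) are unchanged. The same argument applies to every Levi subsystem, so condition (iii) of Prop.~\ref{key} is preserved.
\end{proof}

\section{Tuples That Are Not Dense}

In this section and the next, $G=Sp(V)$ with $\dim V=2n\geq2$. The largest subspace of the $i$th flag is denoted $U_i$.

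\subsection{Reduction to a triple}

\begin{lemma}\label{core}
A tuple is dense if and only if its core is dense.
\end{lemma}

\begin{proof}
It is enough to consider one deletion, so suppose $d_L\geq d_1+\cdots+d_{L-1}$. Let $U$ be the external direct sum of $U_1,\dots,U_{L-1}$. The configurations for which $\omega$ induces an injection $U\to U_L^*$ form an open set. It is non-empty, since the $U_i$, $i<L$, can be taken independent inside an isotropic subspace that is in duality with $U_L$. On this set $U\oplus U_L$ embeds in $V$.

Consider two such configurations that differ only in having $U_L$ and $U_L'$ as the largest subspace. The surjections $U_L\to U^*$ and $U_L'\to U^*$ agree on the rest of the $L$th flag. Lemma \ref{extend} gives an isometry $U\oplus U_L\to U\oplus U_L'$ that maps $U_L$ to $U_L'$ and fixes all the other subspaces. By Witt's theorem the two configurations are conjugate. Hence invariant rational functions do not depend on $U_L$.
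\end{proof}

Several of our invariants come from one construction. Suppose a group acts on an irreducible variety of tuples of subspaces $(F_1,\dots,F_L)$, and preserves bilinear pairings $F_i\times F_j\to\mathcal P$, where $\mathcal P$ is a polynomial ring. Choose bases, and let $\Delta\in\mathcal P$ be the determinant of the block matrix formed by all these pairings. A change of bases multiplies $\Delta$ by a non-zero scalar. By continuity,
\begin{equation}\label{test}
\text{if there is an open orbit, then all non-zero values of $\Delta$ are proportional.}
\end{equation}

\begin{lemma}\label{three}
A dense tuple of positive excess has $L=3$ and satisfies \textrm{(A1)}.
\end{lemma}

\begin{proof}
We can assume $I_i=\{d_i\}$. Put $c=\max d_i$. By a \textit{family} we mean a list $J_1,\dots,J_m$ of subsets of $\{1,\dots,L\}$, with $m\leq n$ and $|J_l|\geq2$, such that each $i$ belongs to exactly $d_i$ of them. Given a family, take $m$ mutually orthogonal hyperbolic planes in $V$. In the $l$th plane choose pairwise independent vectors $v_{li}$, $i\in J_l$. The span $F_i$ of the $v_{li}$ is isotropic and has dimension $d_i$.

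Use the pairings $\xi_{ij}\omega$, where the $\xi_{ij}$ are $L^2$ independent variables. Then
\begin{equation*}
\Delta=\prod_{l=1}^m\det\bigl(\xi_{ij}\,\omega(v_{li},v_{lj})\bigr)_{i,j\in J_l}.
\end{equation*}
No factor is zero, because different derangements give different monomials. A set of size two contributes a multiple of $\xi_{ij}\xi_{ji}$. A set of size three contributes a multiple of the irreducible polynomial $\xi_{ij}\xi_{jk}\xi_{ki}-\xi_{ji}\xi_{kj}\xi_{ik}$. For a larger set, compare the full cycles $(i\,j\,k\,h\cdots)$ and $(i\,k\,j\,h\cdots)$. The ratio of their coefficients is, up to sign, a cross-ratio, so it varies with the vectors. It follows from (\ref{test}) that no family has a set of size four or more, and that all families have the same sets of size three, counted with multiplicity.

One family is obtained by writing down $1$ a total of $d_1$ times, then $2$ a total of $d_2$ times, and so on, and dealing this list cyclically into $c$ sets. Their sizes differ by at most one and add up to $2c+r$. So $r$ of them have size three and the others have size two.

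If $L\geq4$, choose a set $J$ of size three and a set $J'\not\subseteq J$ in this family. Move an element of $J\setminus J'$ from $J$ to $J'$. This either creates a set of size four or replaces $J$ by a different set of size three, which is a contradiction. If $L=3$, $r\geq2$ and $c<n$, we get a contradiction by replacing two copies of $\{1,2,3\}$ by $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$.
\end{proof}

\begin{lemma}\label{rank}
For a triple of excess one, density is independent of the rank $n\geq c$.
\end{lemma}

\begin{proof}
Describe the flags by isotropic embeddings of the summands of $E=\mathbb C^a\oplus\mathbb C^b\oplus\mathbb C^c$, each summand carrying a standard flag. Note that $\dim E=2c+1$. Pulling back $\omega$ gives a point of the space $\Omega$ of alternating forms on $E$ that vanish on each summand. A general form in $\Omega$ has rank $2c$ and its radical lies in no summand, since this holds for the configuration built from the cyclically dealt family above.

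Such a form is induced by a map $E\to V$ that is injective if $n>c$ and surjective if $n=c$. By Witt's theorem this map is unique up to $Sp(V)$. The maps so obtained form a non-empty open subset of the irreducible variety of triples of embeddings. Hence the triple is dense if and only if the stabilizer of the standard flags in $GL_a\times GL_b\times GL_c$ has an open orbit on $\Omega$. This condition does not involve $n$.
\end{proof}

Thus it remains to study the triples with $r>0$ and $c=n$, and we assume this until the end of Section 5. The three largest subspaces then have a normal form (their orbits are finite in number by \cite{MWZ2}).

Let $R$ be a space of dimension $r$ with a non-degenerate symmetric form $\beta$. Let $Z_1$ and $Z_2$ have dimensions $p$ and $q$, let $\pi:Z_2\to Z_1^*$ be a surjection, and put $Z_3=Z_1^*\oplus Z_2^*$. Give $V_0=Z_1\oplus Z_2\oplus Z_3$ the symplectic form for which each $Z_i$ is isotropic, $Z_1$ and $Z_2$ are paired by $\pi$, and $Z_3$ is paired naturally with $Z_1\oplus Z_2$. Give $R\oplus R$ the form
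\begin{equation*}
\omega\bigl((\rho,\sigma),(\rho',\sigma')\bigr)=\beta(\rho,\sigma')-\beta(\sigma,\rho').
\end{equation*}
Take $V$ to be the orthogonal sum of $R\oplus R$ and $V_0$, and put
\begin{equation*}
U_i=R\oplus Z_i,\qquad i=1,2,3,
\end{equation*}
where $R$ is embedded in $R\oplus R$ as the first summand, the second summand and the diagonal, respectively.

\begin{lemma}\label{normal}
Let $H_0$ be the stabilizer of $\pi$ in $GL(Z_1)\times GL(Z_2)$, and let $\mathcal F$ be the product of the varieties of flags in $U_i$ with dimensions $I_i'$, $i=1,2,3$. The triple is dense if and only if $H=O(R)\times H_0$ has an open orbit on $\mathcal F$.
\end{lemma}

\begin{proof}
The components in $U_1$ and $U_2$ of the vectors of $(U_1\oplus U_2)\cap U_3$ span $R\oplus R$. So the stabilizer of $(U_1,U_2,U_3)$ preserves $R\oplus R$ and $V_0$, and it follows that this stabilizer is $H$. The isotropic $d$-dimensional subspaces of $V$ form a variety of dimension $d(4n-3d+1)/2$. Substituting $a=r+p$, $b=r+q$ and $c=n=r+p+q$ gives
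\begin{equation*}
n(2n+1)-\sum_{d=a,b,c}\frac{d(4n-3d+1)}2=\frac{r(r-1)}2+p^2+q^2-pq=\dim H.
\end{equation*}
Hence the orbit of $(U_1,U_2,U_3)$ is open. The fibre of $X_{\mathbf I}$ over this point is $\mathcal F$.
\end{proof}

\subsection{A dense triple is admissible}

For non-degenerate subspaces $S,S'$ of a quadratic space, let $\kappa(S,S')$ be the trace of the product of the two orthogonal projections. Suppose $S$ and $S'$ are spanned by subsets of an orthonormal basis and neither contains the other, say $e_1\in S\setminus S'$ and $e_2\in S'\setminus S$. The linear map that sends $e_2$ to $e_2+se_1$, and fixes the other basis vectors, preserves $S$. It takes $S'$ to a subspace $S'_s$ with
\begin{equation}\label{angle}
\kappa(S,S'_s)=\dim(S\cap S')+\frac{s^2}{1+s^2}.
\end{equation}
In particular, $\kappa$ is non-constant on the orbit, under the general linear group, of any pair of subspaces that are not nested.

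\begin{lemma}\label{A2}
A dense triple satisfies \textrm{(A2)}.
\end{lemma}

\begin{proof}
Suppose $p>0$ and some $z\in I_3'$ exceeds $b-a=\dim\ker\pi$. The space
\begin{equation*}
U_3\cap(\ker\pi)^\perp\cong R\oplus Z_1^*\oplus Z_1
\end{equation*}
has codimension $b-a$ in $U_3$. It carries an $H$-invariant, non-degenerate quadratic form, the sum of $\beta$ and the natural form on $Z_1^*\oplus Z_1$. A general $z$-dimensional subspace of $U_3$ meets it in a general subspace $S'$ of dimension $z-b+a$, which is proper and non-zero. As $R$ is also proper and non-zero, (\ref{angle}) shows that the $H$-invariant function $\kappa(R,S')$ is non-constant.
\end{proof}

\begin{notation}
Assume (A2). Define nested, $H_0$-stable subspaces $Z_{i,t}$ of codimension $t$ in $Z_i$ by
\begin{equation*}
Z_{i,0}=Z_i,\qquad Z_{1,p}=0,\qquad Z_{2,p}=\ker\pi,\qquad Z_{3,p}=Z_2^*,\qquad Z_{2,q}=0,
\end{equation*}
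and, if $p=0$, by $Z_{3,q}=0$. (If $p>0$, then (A2) excludes marks of the form $(3,u,q)$.) For a mark $(i,u,t)$, let $F$ be the $u$-dimensional member of the $i$th flag and put
\begin{equation*}
S(i,u,t)=R\cap(F+Z_{i,t}).
\end{equation*}
We call this a \textbf{marked subspace}.
\end{notation}

At a general point of $\mathcal F$ the marked subspace has dimension $u-t$, so it is proper and non-zero in $R$. It is unchanged by $H_0$, and is equivariant for the action of the whole group $GL(R)$ on $\mathcal F$.

\begin{lemma}\label{A3}
A dense triple satisfies \textrm{(A3)}.
\end{lemma}

\begin{proof}
By (\ref{angle}) and equivariance, any two marked subspaces must be nested at a general point of $\mathcal F$. Those from different flags vary independently, so all marks have the same $i$.

If (A3) fails, there are marks $(i,u,t)$ and $(i,u',t')$ with $u<u'$ and $t\neq t'$. If $t>t'$, then $t'<t<u<u'<t'+r<t+r$, so $(i,u,t')$ and $(i,u',t)$ are marks as well. We can therefore assume $t<t'$. Pass to the quotient of $U_i$ by $Z_{i,t'}$, which has dimension $r+t'>u'$. The two members become general subspaces $F\subset F'$, and their marked subspaces are $S=R\cap(F+Z_{i,t})$ and $S'=R\cap F'$.

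Fix a general $F$. As $\dim S=u-t>\max(0,u-t')=\dim(R\cap F)$, the space $S$ is not contained in $F$. Hence it is not contained in a general $F'$. On the other hand, $u'>\max(u,t')$, so there is an $F'\supset F$ that is transversal to $R$ and contains a vector of $R\setminus S$. Hence $S'\not\subseteq S$ for general $F'$. The two marked subspaces are not nested, a contradiction.
\end{proof}

\begin{lemma}\label{A4}
A dense triple satisfies \textrm{(A4)}.
\end{lemma}

\begin{proof}
Suppose $(x,y,z)$ violates (A4), so that
\begin{equation}\label{violate}
|y-z|<\min(a,x+r)\quad\text{and}\quad x<y+z+r.
\end{equation}
The group $H$ has an open orbit on the triples of subspaces $F_i\subseteq U_i$ of dimensions $x,y,z$. We apply (\ref{test}) to the pairings $\xi_{ij}\omega_0+\eta_{ij}\beta$, for $1\leq i,j\leq3$. Here $\omega_0$ is $\omega$ evaluated on the components in $Z_i$ and $Z_j$, while $\beta$ is evaluated on the components in $R$.

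Call a triple of non-negative integers $(x_0,y_0,z_0)$ \textit{attainable} if
\begin{equation*}
|y_0-z_0|\leq x_0\leq y_0+z_0,\qquad x_0\leq p,\qquad\min(y_0,z_0)\leq q-p.
\end{equation*}
Such a triple is a sum of $x_0$ vectors taken from $(1,1,0)$, $(1,0,1)$, $(1,1,1)$ and at most $q-p$ copies of $(0,1,1)$. Now $V_0$ is an orthogonal sum of $p$ blocks with bases $\zeta_1,\zeta_2,\zeta_1^*,\zeta_2^*$ and $q-p$ blocks with bases $\zeta_2,\zeta_2^*$, where $\zeta_i\in Z_i$. In a block of the first kind, any two of $\zeta_1$, $\zeta_2$, $\zeta_1^*+\zeta_2^*$ pair non-trivially. Using one block for each summand, we obtain subspaces of $Z_1,Z_2,Z_3$ of dimensions $x_0,y_0,z_0$ whose determinant is a non-zero polynomial in the $\xi_{ij}$.

Suppose also that $x-x_0$, $y-y_0$ and $z-z_0$ lie in $[0,r]$. Adjoin these numbers of vectors from a fixed orthonormal basis of $R$. This multiplies the determinant by principal minors of $(\eta_{ij})$. We obtain a non-zero value of $\Delta$ whose degrees in the three rows of $(\eta_{ij})$ are $x-x_0$, $y-y_0$ and $z-z_0$. It therefore suffices to find two attainable triples in the box $(x,y,z)-[0,r]^3$.

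Case 1: $\{y,z\}=\{u,0\}$. Then $0<x,u<a$ and $|x-u|<r$. If $p=0$, then $x$ and $u$ give marks in different flags, contrary to (A3). So $p>0$ and
\begin{equation*}
\max(0,x-r,u-r)<\min(p,x,u).
\end{equation*}
Each integer $j$ between these bounds, inclusive, gives an attainable triple $(j,j,0)$ or $(j,0,j)$ in the box.

Case 2: $y,z>0$. We have $\min(y,z)\leq q-p$, by (A2) if $p>0$ and by (A3) if $p=0$. So the last condition for attainability holds throughout the box. The remaining conditions are symmetric in $y$ and $z$, and we assume $y\geq z$. Put $h=\min(x,p)$. Then $h\geq x-r$, and (\ref{violate}) says that $y-z<h+r$ and $y+z>x-r$. For $(y_0,z_0)$ take the two pairs
\begin{equation*}
\begin{cases}
(y,z)\text{ and }(y,z-1)&\text{if }y-z<h,\\
(z+h,z)\text{ and }(z+h-1,z-1)&\text{if }y-z\geq h.
\end{cases}
\end{equation*}
Each lies in $(y,z)-[0,r]^2$ and satisfies $0\leq y_0-z_0\leq h$ and $y_0+z_0\geq x-r$. So $x_0=\max(x-r,y_0-z_0)$ completes each to an attainable triple in the box.
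\end{proof}

\section{Proving Density - Main Ideas}

\subsection{Eliminating a space}

We will show that, for an admissible triple, the marked subspaces determine a general point of $\mathcal F$ up to $H_0$. The method is to simplify a system of linear maps step by step, in the manner of the reductions of prehomogeneous vector spaces in \cite{SK}.

A \textit{flagged space} is a vector space with a flag whose members include zero and the whole space. Its automorphisms are the linear automorphisms that preserve the flag. Let $E_i$ be a flagged space whose non-zero members have the dimensions in $I_i'$. A flag in $U_i$ is an injection $E_i\to U_i$, up to automorphisms of $E_i$, and $H_0$ is the stabilizer of a general map $Z_2\to Z_1^*$. Hence the general $H_0$-orbits on $\mathcal F$ are the isomorphism classes of general systems of maps
\begin{equation}\label{system}
E_1\to R\oplus Z_1,\quad E_2\to R\oplus Z_2,\quad E_3\to R\oplus Z_1^*\oplus Z_2^*,\quad Z_2\to Z_1^*.
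\end{equation}
Isomorphisms are always required to be the identity on $R$. We freely replace a map by its transpose.

We say that one kind of system \textit{reduces} to another, \textit{recording} certain subspaces of $R$, if there is a dominant, equivariant map from the first to the second such that a general system is determined, up to isomorphism, by its image and these subspaces. In all our reductions, automorphisms of the new spaces lift to the old ones, so reductions can be composed.

\begin{lemma}\label{moves}
\textrm{(i)} Suppose a non-zero flagged space $E$ occurs only in a map $E\to Y$, with $\dim E\geq\dim Y$. Then the system reduces to the one in which $E$ is replaced by its largest proper member.

\textrm{(ii)} Suppose a space $Z$, without a flag, occurs only in maps $E\to R\oplus Z$ and $Z\to Y$, where $\dim Y\leq\dim Z$ and $\dim E<r+\dim Z$. Let $E'$ be the largest member of $E$ of dimension at most $\dim Z$. Let $u_1<\cdots<u_m$ be the dimensions of the larger members, and let $S_1\subset\cdots\subset S_m$ be the intersections of their images with $R$.

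\begin{itemize}
\item[(a)] If $m=0$ or $u_1\geq r+\dim Y$, the two maps reduce to the composite $E'\to R\oplus Y$, recording the $S_j$.

\item[(b)] If $m=1$ and $u_1<r+\dim Y$, they reduce to the composite $E\to R\oplus Y$, recording $S_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{extend}. In (ii), a general map $Z\to Y$ is onto, so the composites are general. Lemma \ref{extend} also shows that an injection into $Z$, followed by a surjection from $Z$, is determined up to $GL(Z)$ by the composite. This proves (a) when $m=0$.

Let $m\geq1$ in (a), and fix a complement $S'$ of $S_1$ in $R$. The image $F_1$ of the member of dimension $u_1$ is the sum of $S_1$ and the graph of a map $Z\to S'$. The images of the larger members are the spaces $F_1+S_j$. So, up to automorphisms of $E$ that fix $E'$, the two maps are determined by the $S_j$, the component $E'\to S_1$, and the maps
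\begin{equation*}
E'\to Z\to S'\oplus Y.
\end{equation*}
In general the first of these is injective. The second is surjective, since
\begin{equation*}
\dim S'+\dim Y=r-u_1+\dim Z+\dim Y\leq\dim Z.
\end{equation*}
Thus they are determined by their composite. Together with $E'\to S_1$, that composite is the map $E'\to R\oplus Y$.

In (b), the composite $E\to R\oplus Y$ is injective and $E\to Z$ is surjective. The kernel of the latter map is the preimage of $S_1$ under the former. So $Z$ is recovered as a quotient of $E$, with the induced map to $Y$.
\end{proof}

\subsection{Reducing an admissible triple}

\begin{proposition}\label{suff}
An admissible triple with $c=n$ is dense.
\end{proposition}

\begin{proof}
We reduce (\ref{system}) to the empty system. At each stage $x,y,z$ denote the current dimensions of $E_1,E_2,E_3$. We can assume that initially $z\leq q-p$. If $p>0$ this is (A2). If $p=0$, then the indices $2$ and $3$ play the same role and, by (A3), at most one of $I_2'$, $I_3'$ has an element greater than $q$.

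\textit{Step 1: Eliminating $Z_2$.} If $p=q$, then $z=0$ and we identify $Z_2$ with $Z_1^*$. If $p<q$, use Lemma \ref{moves}(ii) with
\begin{equation*}
Z=Z_2,\qquad E=E_2,\qquad Y=Z_1^*\oplus E_3^*.
\end{equation*}
Suppose (a) does not apply, so $q<u_1<a+z$. If $z>0$, then $(a,u_1,z)$ violates (A4). Hence $z=0$ and $p<q<u_1<a$. Both $(2,u_1,p)$ and $(2,u_1,q)$ are then marks, so by (A3) every mark has $u=u_1$. Thus $m=1$ and (b) applies.

We are left with maps $E_1\to R\oplus Z_1$, $E_2\to R\oplus Z_1^*$ and $E_3\to R\oplus Z_1^*$, and a pairing between $E_2$ and $E_3$.

\textit{Step 2: Shortening $E_2$ and $E_3$.} Suppose $\max(y,z)\geq a$. Then $|y-z|\geq a$. This is clear if $y$ or $z$ is zero, and otherwise follows from (A4) applied to $(a,y,z)$. If $y$ is the larger, then $E_2$ occurs only in a map to $R\oplus Z_1^*\oplus E_3^*$, a space of dimension $a+z\leq y$. So Lemma \ref{moves}(i) shortens $E_2$. The same holds for $E_3$ if $z$ is the larger.

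Repeating this, we reach $y,z<a$. If both are still positive, then (A4) applied to $(a,y,z)$ gives $y+z\leq p$.

\textit{Step 3: Eliminating $Z_1$.} There is nothing to do if $p=0$, so let $p>0$.

First suppose $y+z\leq p$. Use Lemma \ref{moves}(ii) with $Z=Z_1$, $E=E_1$ and $Y=E_2^*\oplus E_3^*$. If (a) does not apply, then $p<u_1<r+y+z$. Since $|y-z|<a=\min(a,u_1+r)$, condition (A4) for $(u_1,y,z)$ forces $y=z=0$.

Now suppose $y+z>p$. Then exactly one of $E_2,E_3$ is non-zero, say $E_i$, and its dimension gives a mark with $t=p$. By (A3) there are no marks in the first flag, so $x\leq p$. Use Lemma \ref{moves}(ii) with $Z=Z_1^*$, $E=E_i$ and $Y=E_1^*$. If (a) does not apply, then $x\leq p<u_1<\min(a,x+r)$, and (A4) forces $x=0$.

In both situations, failure of (a) gives $p<u_1<r$. Then $u_1$ has marks with $t=0$ and with $t=p$. As in Step 1, it follows that $m=1$ and (b) applies.

\textit{Step 4: Eliminating the $E_i$.} What remains are the maps $E_i\to R$ and the pairings between different $E_i$, with $x,y,z<a$. If at least two of $x,y,z$ are positive, then (A4) says that the largest is at least $r$ plus the sum of the other two. So Lemma \ref{moves}(i) shortens the largest space. When only one space is left, the lemma shortens it until its dimension is less than $r$. Its map to $R$ is then injective, and is determined up to isomorphism by the images of its members, which we record.

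Every subspace recorded along the way is a marked subspace: we have $t=q$ in Step 1, $t=p$ in Step 3 and $t=0$ in Step 4. Hence every $H_0$-invariant rational function on $\mathcal F$ is a function of the marked subspaces. By (A3) these form a flag in $R$, and by $GL(R)$-equivariance it is a general flag of its type. The group $O(R)$ is transitive on the open set of such flags whose members are non-degenerate. Therefore every $H$-invariant rational function is constant, and Lemma \ref{normal} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \protect\ref{main}]
\textbf{Types $B_n$ and $C_n$:} By Cor.~\ref{dual} it is enough to treat $C_n$, and by Lemma \ref{core} we can replace $\mathbf I$ by its core. The empty tuple is dense. By Lemma \ref{three}, a non-empty core can only be dense if it is a triple satisfying (A1). Conditions (A2)--(A4) do not involve $n$, so Lemma \ref{rank} allows us to assume $c=n$. These conditions are then necessary by Lemmas \ref{A2}, \ref{A3} and \ref{A4}, and sufficient by Prop.~\ref{suff}.

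\textbf{Type $G_2$:} Each factor has dimension at least $5$, while $\dim G=14$.

\textbf{Type $F_4$:} The long roots are $\pm e_i\pm e_j$, the short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and
\begin{equation*}
\varpi_1=(1,1,0,0),\quad\varpi_2=(2,1,1,0),\quad\varpi_3=\tfrac12(3,1,1,1),\quad\varpi_4=(1,0,0,0).
\end{equation*}
Levi subsystems of the same type are conjugate, where a tilde distinguishes those made of short roots. We take $B_3=\Phi\cap e_4^\perp$ and $A_2=\{e_i-e_j:1\leq i\neq j\leq3\}$.

The dimension of $G/P_I$ is $15$ for $I=\{1\},\{4\}$, at least $20$ otherwise, and at least $23$ if $|I|\geq3$. As $\dim G=52$, a dense tuple with $L\geq3$ must be $(1,1,I)$, $(4,4,I)$ or $(1,4,I)$, with $|I|\leq2$. The triple $(1,1,1)$ is not dense by \cite{Po1} (see \cite[Thm.~3]{Po2}). In view of Cor.~\ref{dual}, it remains to prove the following three statements.

\textit{(a) The triples $(1,1,2)$ and $(1,4,24)$ are not dense.} We verify Prop.~\ref{key}(ii) for $\lambda=(2\varpi_1,2\varpi_1,\varpi_2)$ and for $\lambda=(4\varpi_1,6\varpi_4,2\varpi_2+2\varpi_4)$. The first two rows below consist of Weyl conjugates of the first $\lambda$, and the last two rows of the second.
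\begin{equation*}
\begin{array}{c|ccc}
\Psi&\mu_1&\mu_2&\mu_3\\ \hline
A_2&(2,0,-2,0)&(2,0,-2,0)&(2,-1,-1,0)\\
\pm\{e_1-e_2,e_3\}&(2,0,2,0)&(0,-2,2,0)&(1,-1,2,0)\\ \hline
A_2&(4,0,-4,0)&(3,-3,-3,-3)&(5,1,-3,3)\\
\{\pm e_1\}&(4,4,0,0)&(3,-3,3,3)&(5,-1,-3,-3)
\end{array}
\end{equation*}
In every row $\sum\mu_i\in\operatorname{span}\Psi$, and we claim that $\mathcal S(\Psi,\mu)$ is non-empty. For the second and fourth rows this holds because a non-degenerate triangle in $su(2)$ has trivial centralizer. The triangles are equilateral in the second row, and have sides proportional to $4,3,5$ in the fourth.

For the other rows we use the converse of the interlacing theorem \cite[4.3]{HJ}. Let $M$ be a $3\times3$ Hermitian matrix. Any triple that strictly interlaces its spectrum from above is the spectrum of $M+vv^*$ for some $v$. The matrices $M$ and $vv^*$ then have no common eigenvector, so only scalars commute with both. For the first row, take the spectra $(2,0,-2)$ and $(3,1,-1)$, and the triple $(M,\,1-M-vv^*,\,vv^*-1)$. For the third row, take the spectra $(5,1,-3)$ and $(7,3,-1)$, and the triple $(3-M-vv^*,\,vv^*-3,\,M)$. This proves the claim.

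The type of $\Psi$ is determined by a Cartan subalgebra of the centralizer of the tuple, so it is invariant under conjugation. Hence each $\mathcal M(\lambda)$ has at least two points.

For the other two statements we show that Prop.~\ref{key}(iii) fails. Suppose it holds. Since $\dim X_{\mathbf I}\leq52$, we have $\Psi\neq\Phi$. Some irreducible component $\Psi_0$ of $\Psi$ satisfies
\begin{equation}\label{m}
m_1+m_2+m_3>\dim\mathfrak k_{\Psi_0},\quad\text{where }m_i=\tfrac12|\Psi_0\setminus\Phi_{\mu_i}|.
\end{equation}
The coordinates of the roots, and the symmetry between long and short roots, give these upper bounds for $m_i$.
\begin{equation*}
\begin{array}{l|cccccc}
\Psi_0&A_1,\tilde A_1&A_2&\tilde A_2&B_2&B_3&C_3\\ \hline
\mu_i\text{ a multiple of a long root}&1&3&2&3&7&6\\
\mu_i\text{ a multiple of a short root}&1&2&3&3&6&7\\
\mu_i\text{ arbitrary}&1&3&3&4&9&9\\ \hline
\dim\mathfrak k_{\Psi_0}&3&8&8&10&21&21
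\end{array}
\end{equation*}
For a long root outside $\Psi_0$, the bounds for $A_2$ and $B_3$ improve to $2$ and $5$.

\textit{(b) The triple $(1,1,34)$ is dense.} Here $\mu_1$ and $\mu_2$ are multiples of long roots. By (\ref{m}), either $\Psi_0=A_2$ and $m_3=3$, or $\Psi_0=B_3$ and $m_3\geq8$. In both cases $\mu_1,\mu_2\in\operatorname{span}\Psi_0$. They would project to zero on any other component of $\Psi$, contrary to stability. So $\Psi=\Psi_0$ and $\mu_3\in\operatorname{span}\Psi_0$.

In particular, $\mu_3$ is orthogonal to the short root $e_4$. A combination of $\varpi_3$ and $\varpi_4$ with both coefficients positive is orthogonal only to long roots. Hence $\mu_3$ is a multiple of a conjugate of $\varpi_3$ or $\varpi_4$ with last coordinate zero, that is, of $(\pm1,\pm1,\pm1,0)$ or of some $e_j$, $j\leq3$. These vectors give $m_3\leq2$ for $A_2$ and $m_3\leq6$ for $B_3$, a contradiction.

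\textit{(c) If $|I|\leq2$ and $(1,4,I)$ is not dense, then $I=\{2,4\}$ or $\{1,3\}$.} By (\ref{m}), $\Psi$ is $B_3$ or $C_3$. The symmetry used in Cor.~\ref{dual} interchanges these cases, so it is enough to show that $\Psi=B_3$ forces $I=\{2,4\}$.

We must have $(m_1,m_2,m_3)=(7,6,9)$. After permuting the first three coordinates and changing their signs,
\begin{equation*}
\mu_1=(s,s,0,0),\qquad\mu_2=(w,w,w,\pm w),\qquad\mu_3=(x,y,z,\mp w),
\end{equation*}
with $s,w>0$ and $x>y>z>0$. Take a zero-sum triple $(Y_1,Y_2,Y_3)$ in the corresponding orbits of $so(7)$, with trivial centralizer.

Recall Weyl's inequality $\gamma_{i+j-1}\leq\sigma_i+\tau_j$ for the decreasingly ordered eigenvalues of two Hermitian matrices and of their sum \cite[4.3]{HJ}. Apply it to $\sqrt{-1}\,Y_1$ and $\sqrt{-1}\,Y_2$. In the natural representation, $(i,j)=(3,1)$ and $(3,5)$ give $z\leq w\leq x$. In the spin representation we have $\sigma_3=0$, $\tau_2=w/2$ and $\gamma_4=|x-y-z|/2$, so $x\leq y+z+w$. The addition map on the first two orbits is a submersion at $(Y_1,Y_2)$, so these inequalities also hold for all nearby $(x,y,z)$. Therefore
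\begin{equation*}
z<w<x<y+z+w.
\end{equation*}

Up to sign, only two roots can now be orthogonal to $(x,y,z,w)$. They are $e_2-e_4$, if $y=w$, and $\frac12(1,-1,1,-1)$, if $x+z=y+w$. Since $|I|\leq2$, both equations must hold. Thus $\mu_3$ is conjugate to $(2y-z,y,y,z)$. The reflection in $\frac12(1,-1,-1,-1)$ takes this vector to $(y-z)\varpi_2+2z\varpi_4$. Hence $I=\{2,4\}$.
\end{proof}

\section{Applications}

\subsection{Consequences of the Main Theorem}

In this subsection $G$ is of type $B_n$ or $C_n$, and $V_\mu$ is the simple module of highest weight $\mu$. For maximal parabolic subgroups the classification takes a simple form. It also determines the tuples of fundamental weights that are primitive in the sense of \cite{Po2}, which is the property (ii) below.

\begin{corollary}\label{grass}
Let $L\geq3$ and $1\leq d_1\leq\cdots\leq d_L\leq n$. The following are equivalent.

\textrm{(i)} There is an open orbit on the $L$-tuples of isotropic subspaces of dimensions $d_1,\dots,d_L$.

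\textrm{(ii)} For all integers $k_i\geq0$, $\dim(V_{k_1\varpi_{d_1}}\otimes\cdots\otimes V_{k_L\varpi_{d_L}})^G\leq1$.

\textrm{(iii)} We have $d_j\geq d_1+\cdots+d_{j-1}$ for all $j\geq4$, and either $d_3\geq d_1+d_2-1$ or $d_3=n$.
\end{corollary}

\begin{proof}
The equivalence of (i) and (ii) is due to Popov \cite[Thms.~1, 4]{Po2}. Conditions (A2)--(A4) are vacuous when the $I_i$ are singletons, so Theorem \ref{main} gives the equivalence of (i) and (iii).
\end{proof}

We can now replace the bound $L\leq n+1$ of \cite[Thm.~2]{Po2} by the exact one.

\begin{corollary}
The greatest length of a dense tuple is $4+\lfloor\log_2(n/3)\rfloor$.
\end{corollary}

\begin{proof}
We can assume the $I_i$ are singletons. If $L\geq4$, then Cor.~\ref{grass} gives $n\geq d_L\geq3\cdot2^{L-4}$. The dimensions $1,1,1,3,6,12,\dots$ attain the bound.
\end{proof}

The theorem also decides when a Levi subgroup has an open orbit on a flag variety.

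\begin{corollary}
Let $I,J$ be non-empty, $d=\max I$ and $J_0=\{j\in J:j<2d\}$. The Levi subgroup of $P_I$ has an open orbit on $G/P_J$ if and only if one of the following holds:

\textrm{(i)} $J_0$ is empty;

\textrm{(ii)} $I=\{n\}$;

\textrm{(iii)} $I=\{d\}$, and $J_0$ is $\{1\}$ or $\{\min(2d-1,n)\}$.
\end{corollary}

\begin{proof}
Since $-1\in W$, the Levi subgroup is the stabilizer of a general point of $G/P_I\times G/P_I$. So we must decide when $(I,I,J)$ is dense. Its core is empty if $J_0$ is empty, and is $(I,I,J_0)$ otherwise. In the latter case a second element of $I$, taken in both copies of $I$, violates (A4). So let $I=\{d\}$. If $d=n$, the core is admissible. If $d<n$ and $\max J_0\leq d$, then $r=\max J_0$, and admissibility means $J_0=\{1\}$. If $\max J_0>d$, then (A1) and (A2) say that $J_0=\{\min(2d-1,n)\}$.
\end{proof}

\subsection{Flag varieties of the even orthogonal groups}

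Prop.~\ref{key} lets us compare orthogonal groups of different sizes.

\begin{proposition}\label{Dn}
Let $G$ be of type $D_n$, $n\geq4$, and suppose every $I_i\subseteq\{1,\dots,n-2\}$. Then $\mathbf I$ is dense if and only if its core is empty or is an admissible triple of excess one.
\end{proposition}

\begin{proof}
In each of $so(2n-1)\subset so(2n)\subset so(2n+1)$ we have $\varpi_j=e_1+\cdots+e_j$ for $j\leq n-2$. So the same tuples $\lambda$ are supported on $\mathbf I$ in all three algebras.

Suppose two tuples in $so(N)$ are conjugate under $O(N+1)$. Restricting to the orthogonal complements of their common kernels shows that they are conjugate under $O(N)$. Thus, if $\mathcal M(\lambda)$ is infinite for $so(N)$, then it is infinite for $so(N+1)$. By Prop.~\ref{key}, density in type $B_n$ implies density in type $D_n$, and this implies density in type $B_{n-1}$. As $c\leq n-2$, Theorem \ref{main} gives the stated condition in both $B_n$ and $B_{n-1}$.
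\end{proof}

\begin{remark}
(i) The restriction on the dimensions in Prop.~\ref{Dn} is needed. For even $n$ there is an open orbit on the triples of isotropic subspaces of dimension $n-1$ in $\mathbb C^{2n}$ \cite{De}, although their excess is $n-1$.

(ii) We have not classified the dense tuples in type $D_n$ that involve the last two simple roots, or those in types $E_6$, $E_7$ and $E_8$. Prop.~\ref{key} is valid for these groups as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDEK} D.~Barbasch, S.~Da Silva, B.~Elek and G.G.~Krishnan, \textit{Finite type multiple flag varieties of exceptional groups}, arXiv:1708.06341.

\bibitem{BK1} P.~Belkale and S.~Kumar, \textit{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent.\ Math.\ \textbf{166}(2006), 185--228.

\bibitem{BK2} P.~Belkale and S.~Kumar, \textit{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J.\ Algebraic Geom.\ \textbf{19}(2010), 199--242.

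\bibitem{BS} A.~Berenstein and R.~Sjamaar, \textit{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J.\ Amer.\ Math.\ Soc.\ \textbf{13}(2000), 433--466.

\bibitem{BGG} I.N.~Bernstein, I.M.~Gelfand and S.I.~Gelfand, \textit{Schubert cells and cohomology of the spaces $G/P$}, Russian Math.\ Surveys \textbf{28}(1973), no.~3, 1--26.

\bibitem{Bo} N.~Bourbaki, \textit{Lie groups and Lie algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem{CG} I.~Coskun and A.~G\"und\"uz, \textit{$PGL$ orbits on products of flag varieties}, arXiv:2412.04870.

\bibitem{CHZ} I.~Coskun, M.~Hadian and D.~Zakharov, \textit{Dense $PGL$-orbits in products of Grassmannians}, J.\ Algebra \textbf{429}(2015), 75--102.

\bibitem{DW} H.~Derksen and J.~Weyman, \textit{On the canonical decomposition of quiver representations}, Compositio Math.\ \textbf{133}(2002), 245--265.

\bibitem{De} R.~Devyatov, \textit{Generically transitive actions on multiple flag varieties}, Int.\ Math.\ Res.\ Not.\ (2014), no.~11, 2972--2989.

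\bibitem{GH} S.K.~Gupta and K.E.~Hare, \textit{Characterizing the absolute continuity of the convolution of orbital measures in a classical Lie algebra}, Canad.\ J.\ Math.\ \textbf{68}(2016), 841--875. (Numbering as in the 2014 arXiv version.)

\bibitem{HJ} R.~Horn and C.~Johnson, \textit{Matrix analysis}, 2nd ed., Cambridge Univ.\ Press, Cambridge, 2013.

\bibitem{Ka} V.~Kac, \textit{Infinite root systems, representations of graphs and invariant theory II}, J.\ Algebra \textbf{78}(1982), 141--162.

\bibitem{KLM} M.~Kapovich, B.~Leeb and J.~Millson, \textit{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J.\ Differential Geom.\ \textbf{81}(2009), 297--354.

\bibitem{Ki} F.~Kirwan, \textit{Cohomology of quotients in symplectic and algebraic geometry}, Math.\ Notes 31, Princeton Univ.\ Press, Princeton, 1984.

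\bibitem{Kl} S.~Kleiman, \textit{The transversality of a general translate}, Compositio Math.\ \textbf{28}(1974), 287--297.

\bibitem{Li} P.~Littelmann, \textit{On spherical double cones}, J.\ Algebra \textbf{166}(1994), 142--157.

\bibitem{MWZ1} P.~Magyar, J.~Weyman and A.~Zelevinsky, \textit{Multiple flag varieties of finite type}, Adv.\ Math.\ \textbf{141}(1999), 97--118.

\bibitem{MWZ2} P.~Magyar, J.~Weyman and A.~Zelevinsky, \textit{Symplectic multiple flag varieties of finite type}, J.\ Algebra \textbf{230}(2000), 245--265.

\bibitem{Ma1} T.~Matsuki, \textit{Orthogonal multiple flag varieties of finite type I: Odd degree case}, J.\ Algebra \textbf{425}(2015), 450--523.

\bibitem{Ma2} T.~Matsuki, \textit{Orthogonal multiple flag varieties of finite type II: Even degree case}, arXiv:1903.06335.

\bibitem{Po1} V.L.~Popov, \textit{Generically multiple transitive algebraic group actions}, in Algebraic groups and homogeneous spaces, Tata Inst.\ Fund.\ Res., Mumbai, 2007, 481--523.

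\bibitem{Po2} V.L.~Popov, \textit{Tensor product decompositions and open orbits in multiple flag varieties}, J.\ Algebra \textbf{313}(2007), 392--416. (Numbering as in arXiv:math/0609003.)

\bibitem{PV} V.L.~Popov and E.B.~Vinberg, \textit{Invariant theory}, in Algebraic geometry IV, Encyclopaedia Math.\ Sci.\ 55, Springer-Verlag, Berlin, 1994.

\bibitem{Ra} D.~Ragozin, \textit{Central measures on compact simple Lie groups}, J.\ Funct.\ Anal.\ \textbf{10}(1972), 212--229.

\bibitem{SK} M.~Sato and T.~Kimura, \textit{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math.\ J.\ \textbf{65}(1977), 1--155.

\bibitem{St} J.~Stembridge, \textit{Multiplicity-free products and restrictions of Weyl characters}, Represent.\ Theory \textbf{7}(2003), 404--439.

\end{thebibliography}
\end{document}
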